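\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Fair partitions with many non-additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $m$ that is not a prime power there is a number $k$, independent of the dimension, such that any convex body admits $k$ continuous functions not equalized by any of its partitions into $m$ convex parts. Hence the generalized Nandakumar--Ramana Rao conjecture fails even if its $d-1$ functions in $\R^d$ are replaced by any number of functions tending to infinity with $d$. We also prove that, for every $m$, any finite number of continuous functions can be equalized by $m$ measurable parts, which in high dimension may be taken arbitrarily close to convex.
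\end{abstract}

\maketitle

\section{Introduction}

Nandakumar and Ramana Rao \cite{nr} asked whether a planar convex body can be cut into $m$ convex pieces of equal area and perimeter. Let us say that a partition \emph{equalizes} a function if the function takes the same value on all the parts. The generalized Nandakumar--Ramana Rao conjecture \cite[Conjecture~8.2]{blz}, \cite[Conjecture~1.2]{bs} asserts: Given $m\ge 2$, a convex body $K\subset\R^d$, and $d-1$ continuous functions of a convex body, some partition of $K$ into $m$ convex parts equalizes the volume and all these functions. One cannot ask for $d$ functions, as the coordinates of the centroid show.

After the planar case $m=3$ was treated in \cite{bbs}, the conjecture was proved for all prime powers $m$ in \cite{kha} and \cite{bz}. Akopyan, Avvakumov, and Karasev \cite{aak} then equalized \emph{one} arbitrary function, along with $d-1$ measures, for every $m$, and explained why their induction does not pass to two functions. One could still hope that any fixed number of functions can be equalized once the dimension is large, since the space of partitions then has as many parameters as one wishes. Our main result is that this hope fails for every $m$ that is not a prime power.

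\begin{theorem}
\label{theorem:main}
Assume that $m$ is not a prime power and put $k=2^{(2m)^{2m}}$. For every $d$ and every convex body $K\subset\R^d$ there exist $k$ continuous functions of a convex body such that no partition of $K$ into $m$ convex parts equalizes all of them.
\end{theorem}

Here continuity refers to the Hausdorff metric. All convex partitions are excluded, whether or not their parts have equal volumes. Thus the largest number of functions that can always be equalized along with the volume is $d-1$ when $m$ is a prime power, and stays bounded as $d\to\infty$ for any other $m$.

The proof uses convexity only to bound the number of cuts. Let $\mathcal M(K)$ be the space of measurable subsets of $K$ modulo null sets, with the distance $\vol(A\triangle A')$. Partitions and tilings are understood up to null sets, and $1$ counts as a prime power. A set in $\mathcal M(K)$ has \emph{complexity at most $n$} if it is the intersection of $K$ with a Boolean combination of $n$ half-spaces.

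\begin{theorem}
\label{theorem:complexity}
Let $n\ge 1$, $N=(2n+1)^n$, and $k=8^{N^2}$. For every $d$ and every convex body $K\subset\R^d$ there is a continuous $f:\mathcal M(K)\to\R^k$ with the following property. If a partition of $K$ into sets of complexity at most $n$ equalizes $f$, then the number of its parts is a prime power.
\end{theorem}

Without a bound on the complexity the restriction on $m$ disappears, even if we only allow a small departure from convexity.

\begin{theorem}
\label{theorem:measurable}
Let $m\ge 2$ and $k\ge 1$ be arbitrary, let $K\subset\R^d$ be a convex body, and let $f:\mathcal M(K)\to\R^k$ be continuous. Then some partition of $K$ into $m$ measurable parts equalizes the volume and $f$. Moreover, if $\epsilon>0$ and $d\ge d_0(m,k,\epsilon)$, then the partition may be chosen so that every part is at distance at most $\epsilon\vol K$ from a convex set.
\end{theorem}

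For $d=1$ this is an exact consensus division for non-additive valuations, with countably many cuts (Remark~\ref{remark:slabs}). Such divisions, with finitely many cuts, were known for prime powers $m$ and for one function \cite{ak}; see \cite{fhsz,df}, where it is stressed that the usual induction on prime factors needs additivity.

The bounds on $k$ are surely far from optimal, and we do not know whether an absolute constant suffices in Theorem~\ref{theorem:main}. Nor do we know whether finitely many cuts suffice in Theorem~\ref{theorem:measurable}. Our counterexamples say nothing about particular functions such as the surface area and the mean width.

Earlier negative results concern the test map scheme. For $m$ not a prime power the equivariant maps in question exist \cite{bz,bs}, as in \"Ozaydin's theorem \cite{oz}, and even exist on free complexes of any dimension \cite{aks}. This gives counterexamples in which the value assigned to a part depends on the \emph{whole partition}. The difficulty in Theorem~\ref{theorem:main} is that a function sees one part only, while this part may belong to a family of partitions whose dimension grows with $d$. We overcome it by finding, for every prime $p$ dividing $m$, a symmetry of order $p$ that acts on data visible to a single part, and then playing two such primes against each other. The last step borrows the use of joins from Dranishnikov's splitting theorem in extension theory \cite{dr,dd}.

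The proof of Theorem~\ref{theorem:measurable} follows the idea of Bukh and Karasev \cite{buk} to place the desired configuration inside an orbit of a group for which a Borsuk--Ulam type theorem holds. Our group is an infinite pro-$p$ group, and the required theorem is deduced from the generalized Sullivan conjecture, proved in \cite{car,dmn,lan}.

\subsection*{Organization of the paper}
Section~\ref{section:how} illustrates the construction on an example and collects common facts. In Section~\ref{section:deduction} we state Lemma~\ref{lemma:cones} on tilings by congruent cones and deduce Theorems~\ref{theorem:main} and~\ref{theorem:complexity} from it. The lemma is proved in Section~\ref{section:lemma-proof}. Section~\ref{section:measurable} proves Theorem~\ref{theorem:measurable} and may be read independently. In Appendix~\ref{section:invariant} we make the functions of Theorem~\ref{theorem:main} invariant under isometries for suitable $K$.

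\section{How the construction works}
\label{section:how}

\subsection{An example with six pieces}
Cut $\R^d$ by a hyperplane through the origin, and cut each half by its own regular $3$-fan orthogonal to that hyperplane. A piece is described by a unit normal $z$ of the hyperplane and an orthonormal pair $z'$ that positions its sector. Take an odd map $b(z)\in\mathbb C^2$ and a map $b'(z')\in\mathbb C^2$ that gets multiplied by $e^{2\pi i/3}$ when $z'$ is rotated by $2\pi/3$. If the six pieces have equal $b$ and equal $b'$, then both maps vanish on all of them.

The zero sets of $b$ and $b'$ are large, by the Borsuk--Ulam theorem. However, the maps can be chosen so that, informally, the first zero set is large only modulo $2$ and the second only modulo $3$. Their product then has a map $\theta$ to $\R^{11}$ such that in each fiber either all the $z$ are close to each other or all the $z'$ are (Claim~\ref{claim:two-primes}). Our six pieces satisfy neither alternative, so they do not equalize $(b,b',\theta)$. The task is to find a similar structure in an arbitrary partition.

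\subsection{Common facts about maps of polyhedra}
Products and joins of CW complexes carry the CW topology. We use two standard facts. First, an inclusion of simply connected CW complexes that induces isomorphisms in homology over every field is a homotopy equivalence. Second, for a prime $p$, every simply connected CW complex $X$ is a subcomplex of a simply connected CW complex $X'$ with
\[
\widetilde H_*(X';\F_p)=0,\qquad H_*(X',X;\Z[1/p])=0.
\]
This $X'$ is the \emph{localization of $X$ away from $p$}, see \cite[Chapter~V]{bk}.

Suppose that to each face $\sigma$ of a finite polytopal complex $P$ we assign a subcomplex $L_\sigma$ of a CW complex $L$, with $L_\tau\subseteq L_\sigma$ for $\tau\subseteq\sigma$. A continuous map $s:P\to L$ is \emph{carried by} the family $(L_\sigma)$ if $s(\sigma)\subseteq L_\sigma$ for all $\sigma$.

\begin{lemma}
\label{lemma:carrier}
i$)$ Let a finite group act freely on the set of faces of $P$, by affine maps, and cellularly on $L$. If the family $(L_\sigma)$ is equivariant and all $L_\sigma$ are contractible, then it carries an equivariant map.

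ii$)$ Let $(W_\sigma)$ be another such family, with homotopy equivalences $W_\sigma\subseteq L_\sigma$. If $(L_\sigma)$ carries a map then so does $(W_\sigma)$.
\end{lemma}
\begin{proof}
For (i), extend over the skeleta, treating one face in each orbit. For (ii), build over the skeleta a homotopy carried by $(L_\sigma)$ from the given map to a map carried by $(W_\sigma)$. On $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$ we already have a disk in $L_\sigma$ with boundary in $W_\sigma$. The homotopy extends to $\sigma\times[0,1]$ because the relative homotopy groups vanish.
\end{proof}

\subsection{Common facts about piecewise constant functions}
\label{subsection:functions}
An \emph{arrangement} $\mathcal A$ in a Euclidean space $V$ is a finite set of hyperplanes through the origin.

\begin{definition}
A \emph{flat} of $\mathcal A$ is the linear span of a set, possibly empty, of its normals. A \emph{frame} of $\mathcal A$ is an orthonormal sequence $e=(e_1,\ldots,e_s)$, $s\ge 1$, all of whose initial segments span flats.
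\end{definition}

Fix a prime $p$. Let $R(\mathcal A)$ be the space of $\F_p$-valued functions that are constant on the chambers of $\mathcal A$, considered up to null sets. For a flat $E$, let $R_E\subseteq R(\mathcal A)$ be the same space for the hyperplanes whose normals lie in $E$. Its elements depend only on the orthogonal projection to $E$, and we also view them as functions on $E$. Isometries act on functions by $ga=a\circ g^{-1}$.

For a vector $v$ and a unit vector $e$ define the \emph{localization} and the \emph{jump} of $a\in R(\mathcal A)$ by
\[
(\tau_va)(w)=a(v+tw),\quad w\in V;\qquad (\partial_ea)(w)=a(w+te)-a(w-te),\quad w\in e^\perp,
\]
where $w$ is generic and $t>0$ is sufficiently small. For an orthonormal sequence $e$ put $\partial_e=\partial_{e_s}\cdots\partial_{e_1}$. These iterated jumps are essentially the flag cochains of Varchenko and Gelfand \cite{vg}. They have the following properties.

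\begin{itemize}
\item[(a)] The function $\tau_va$ is constant on the chambers of the hyperplanes of $\mathcal A$ that contain $v$. For small $t>0$ we have $\tau_w\tau_v=\tau_{v+tw}$ on $R(\mathcal A)$.
\item[(b)] If $\partial_ea\ne 0$ then $e$ is a frame of $\mathcal A$. Indeed, $e_1$ must be a normal, and $\partial_{e_1}a$ is constant on the chambers of the arrangement in $e_1^\perp$ given by the projected normals, so induction applies. In particular, if $a\in R_E$ and $e$ has length at least $\dim E$, then $\partial_ea=0$ unless $e$ is a frame spanning $E$.
\item[(c)] If $v$ is orthogonal to $e$ then $\partial_e\tau_v=\tau_v\partial_e$. For a single vector $e$, both sides compare the two chambers where each linear form defining $\mathcal A$ has the sign of its first nonzero value on $v,w,\pm e$.
\item[(d)] If $\partial_ea=0$ for every unit vector $e$ then $a$ is constant.
\end{itemize}

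The next operator is a version of an idempotent in the face algebra of an arrangement, compare \cite{sal}.

\begin{lemma}
\label{lemma:projector}
Let $\mathcal B$ be an arrangement in a Euclidean space $E\neq 0$. There is an operator on $R(\mathcal B)$ of the form $\Pi=\mathrm{id}+\sum c_v\tau_v$, with a finite sum over nonzero $v\in E$ and $c_v\in\F_p$, such that $\Pi a=0$ whenever $\partial_ea=0$ for all orthonormal bases $e$ of $E$.
\end{lemma}
\begin{proof}
Let $s=\dim E$. For a flat $F\ne E$ choose a nonzero $v_F\in F^\perp$ lying only on those hyperplanes whose normals are in $F$. Then $\tau_{v_F}$ takes values in $R_F$. For $0\le j<s$ put
\[
\Pi_j=\mathrm{id}-\sum_{\dim F=j}\tau_{v_F}.
\]
Suppose that all jumps of $a$ of length $j+1$ vanish. We claim that all jumps of $\Pi_ja$ of length $j$ vanish, where the jump of length $0$ is the function itself. If $e$ has length $j$ and does not span a flat, this follows from (b). If $e$ spans a flat $F$, then (b) and (c) give $\partial_e\Pi_ja=\partial_ea-\tau_{v_F}\partial_ea$. This is zero because $\partial_ea$ is constant by (d). So $\Pi=\Pi_0\Pi_1\cdots\Pi_{s-1}$ has the vanishing property, and it has the required form by (a).
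\end{proof}

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:complexity}}
\label{section:deduction}

Keep the notation $N=(2n+1)^n$ and put $k_0=55N^42^{N^2}$. A bounded number of functions can force all parts to be congruent near a fixed point, which reduces the theorems to the following statement.

\begin{lemma}
\label{lemma:cones}
Let $Q\subseteq\R^d$ be a union of closed chambers of an arrangement of at most $n$ hyperplanes. There is a continuous map $\Psi:O(d)\to\R^{k_0}$, with $\Psi(g)$ depending only on $gQ$, such that whenever $g_1Q,\ldots,g_mQ$ tile $\R^d$ and $\Psi(g_1)=\dots=\Psi(g_m)$, the number $m$ is a prime power.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:complexity} assuming Lemma~\ref{lemma:cones}]
We may assume that $K$ contains the unit ball $B$. Since $A\mapsto A\cap B$ is continuous and takes partitions to partitions, it suffices to treat $K=B$. Let $\mathcal P\subset\mathcal M(B)$ consist of the sets of complexity at most $n$. Such a set is given by $n$ unit normals, $n$ offsets in $[-1,1]$, and a Boolean function, and it depends continuously on these data. So $\mathcal P$ is compact, and by Tietze's theorem it suffices to define $f$ on $\mathcal P$. Call the points of the compact metric space $\mathcal S=\mathcal P/O(d)$ \emph{shapes}, and write $[A]$ for the shape of $A$.

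We first check that $\dim\mathcal S\le D:=n(n+1)/2$. A shape is determined by the Gram matrix of the normals, the offsets, and the Boolean function. Thus $\mathcal S$ is a continuous image of a compact semialgebraic set of dimension at most $D$. The relation of giving the same shape is semialgebraic by the Tarski--Seidenberg theorem, so it has a semialgebraic set of representatives \cite[Chapter~6]{vdd}. That set is a countable union of compacta of dimension at most $D$, each of which embeds into $\mathcal S$. The countable sum theorem \cite{eng} gives the bound. In particular, there is an embedding $\iota:\mathcal S\to\R^{2D+1}$.

Call a partition \emph{bad} if the number of its parts is not a prime power. Take a shape $\sigma=[A]$ of positive volume. Near the origin $A$ coincides with a unique cone $Q$ as in the lemma, and a partition of $B$ into the sets $g_iA$ gives a tiling of $\R^d$ by the cones $g_iQ$. So $gA\mapsto\Psi(g)$ is a well-defined continuous map on the orbit of $A$, and no bad partition into parts of shape $\sigma$ equalizes it. Extend it to $\Psi_\sigma:\mathcal P\to\R^{k_0}$ and rescale so that $|\Psi_\sigma|\le 1$.

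There is a neighborhood $U_\sigma$ of $\sigma$ such that no bad partition into parts of a common shape from $U_\sigma$ equalizes $\Psi_\sigma$. Otherwise there are such partitions with shapes tending to $\sigma$. Their numbers of parts are bounded, because $\vol A>0$. By compactness a subsequence converges to a bad partition into parts of shape $\sigma$ that equalizes $\Psi_\sigma$, a contradiction.

By Ostrand's theorem \cite{eng}, the cover of $\mathcal S\setminus\{[\emptyset]\}$ by the $U_\sigma$ has a locally finite open refinement $(V_\alpha)$ which splits into $D+1$ families $I_0,\ldots,I_D$, each consisting of pairwise disjoint sets. Let $V_\alpha\subseteq U_{\sigma(\alpha)}$, take a subordinate partition of unity $(\psi_\alpha)$, and put
\[
f_j(A)=\vol A\cdot\sum_{\alpha\in I_j}\psi_\alpha([A])\,\Psi_{\sigma(\alpha)}(A),\qquad f_j(\emptyset)=0.
\]
The map $f(A)=(\iota[A],f_0(A),\ldots,f_D(A))$ is continuous. If a partition equalizes $f$, then its parts have a common shape, of positive volume, at which some $\psi_\alpha$ is positive. The other terms of the sum containing $\psi_\alpha$ vanish there. Hence the partition equalizes $\Psi_{\sigma(\alpha)}$ and is not bad.

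Finally, $D+1\le N$ and $N\ge 3$, so $f$ has at most $2N+Nk_0\le 57N^52^{N^2}\le 8^{N^2}$ coordinates.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{theorem:main} from Theorem~\ref{theorem:complexity}]
In a convex partition any two parts are separated by a hyperplane, and every part is the intersection of $K$ with the corresponding $m-1$ half-spaces. Take $n=m-1$ and use the coordinates of $C\mapsto f(C\cap K)$. They are continuous, since Hausdorff convergence of convex bodies implies convergence in measure. Also $3(2m-1)^{2m-2}\le(2m)^{2m}$.
\end{proof}

\section{Proof of Lemma \ref{lemma:cones}}
\label{section:lemma-proof}

Let $\mathcal A$ consist of the hyperplanes that contain a $(d-1)$-dimensional piece of $\partial Q$. It has at most $n$ members, it is determined by $Q$, and $Q$ is a union of its closed chambers. Flats and frames now refer to $\mathcal A$. Each frame comes from a sequence of signed normals by orthogonalization, so there are at most $N$ frames and at most $N$ nonzero flats.

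\subsection{The holonomy of a tiling}

\begin{definition}
The \emph{pattern} of a tuple $g_1,\ldots,g_m\in O(d)$ is the set $\Lambda$ of pairs of frames $(e,e')$ such that $g_ie=g_je'$ for some $i,j$.
\end{definition}

There are at most $2^{N^2}$ patterns, whatever $d$ and $m$ are. For $\lambda=(e,e')\in\Lambda$, let $\gamma_\lambda$ be the isometry from the span of $e$ to the span of $e'$ that takes $e$ to $e'$. Then, for some $i$ and $j$,
\begin{equation}
\label{equation:gluing}
g_i=g_j\gamma_\lambda\quad\text{on the span of }e.
\end{equation}
The compositions of the $\gamma_\lambda$ form a groupoid $\mathcal G$ of isometries between nonzero flats. Its elements from $E$ to $E$ form the \emph{holonomy group} $G_E\subseteq O(E)$. It depends only on the pattern and may be infinite.

\begin{claim}
\label{claim:holonomy}
If $g_1Q,\ldots,g_mQ$ tile $\R^d$ and a prime $p$ divides $m$, then for some nonzero flat $E$ the closure of $G_E$ contains an element of order $p$.
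\end{claim}
\begin{proof}
Assume the contrary. An infinite closed subgroup of $O(E)$ contains a circle, so every $G_E$ is finite, of order prime to $p$. In particular, $\mathcal G$ is finite. We work with $\F_p$-valued functions as in Section~\ref{subsection:functions}.

For a nonzero flat $E$, let $\mathcal B_E$ be the arrangement in $E$ whose normals are the images, under all $\gamma:F\to E$ in $\mathcal G$, of the normals of $\mathcal A$ lying in $F$. Choose one flat $E$ in each connected component of $\mathcal G$ and take the operator $\Pi$ of Lemma~\ref{lemma:projector} for $\mathcal B_E$. Its average
\[
\Pi_E=\frac1{|G_E|}\sum_{\gamma\in G_E}\gamma\Pi\gamma^{-1}
\]
still satisfies that lemma. Transport it to the other flats of the component. We obtain operators with $\gamma\Pi_F=\Pi_E\gamma$ for every $\gamma:F\to E$ in $\mathcal G$.

If $a\in R_E$ and $0\ne v\in E$, then by (a) the function $\tau_va$ lies in $R_F$ for a flat $F\subseteq E\cap v^\perp$ of $\mathcal A$. Therefore
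\begin{equation}
\label{equation:triangular}
a-\Pi_Ea\in\sum_{F\subsetneq E}R_F\qquad\text{for }a\in R_E.
\end{equation}
Using this repeatedly, starting from the largest flat, we write the indicator function of $Q$ as
\[
1_Q=c+\sum_{E\ne 0}\Pi_Ea_E,\qquad c\in\F_p,\quad a_E\in R_E.
\]
The tiling gives
\begin{equation}
\label{equation:tiling}
1=mc+\sum_{s\ge 1}z_s,\qquad\text{where}\quad z_s=\sum_{i=1}^m\ \sum_{\dim E=s}g_i\Pi_Ea_E.
\end{equation}
We show by downward induction that all $z_s$ vanish. Then $1=mc=0$ in $\F_p$, a contradiction.

Suppose that $z_{s'}=0$ for $s'>s$, and let $e$ be any orthonormal sequence of length $s$ in $\R^d$. Apply $\partial_e$ to \eqref{equation:tiling}. By (b) it kills the terms coming from flats of dimension less than $s$. In view of \eqref{equation:triangular} we get
\begin{equation}
\label{equation:jumps}
\sum_{i=1}^m\ \sum_{\dim E=s}\partial_e(g_ia_E)=0.
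\end{equation}
Form a graph on the pairs $(i,E)$ with $\dim E=s$, joining $(i,E)$ to $(j,F)$ if $g_ie'=g_je''$ for some frames $e'$ spanning $E$ and $e''$ spanning $F$. By (b), the term $(i,E)$ in \eqref{equation:jumps} can be nonzero only if $g_i^{-1}e$ is a frame spanning $E$. So the pairs giving nonzero terms are mutually adjacent. Hence \eqref{equation:jumps} remains true, for every $e$, when the sum is restricted to one connected component $\mathcal C$ of the graph.

Fix $(j,F)\in\mathcal C$. By \eqref{equation:gluing}, for each $(i,E)\in\mathcal C$ there is $\gamma_{i,E}:E\to F$ in $\mathcal G$ such that $g_i=g_j\gamma_{i,E}$ on $E$. The restricted equations \eqref{equation:jumps} say that the function
\[
a=\sum_{(i,E)\in\mathcal C}\gamma_{i,E}\,a_E\in R(\mathcal B_F)
\]
has zero jump along every orthonormal basis of $F$. Therefore
\[
\sum_{(i,E)\in\mathcal C}g_i\Pi_Ea_E=g_j\Pi_Fa=0.
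\]
Summing over the components gives $z_s=0$.
\end{proof}

\subsection{From generators to the whole orbit}
The element of order $p$ may be a long word in the $\gamma_\lambda$, or only a limit of such words. A maximum principle lets us reach it with a bounded number of functions.

\begin{claim}
\label{claim:propagation}
Let a compact Lie group $H$ act from the right on a compact metric space $Z$, and let a finite nonempty set $\Delta$ generate a dense subgroup of $H$. For every continuous $c:Z\to\R$ there is a continuous $u:Z\to\R^2$ such that, if $u(z\delta)=u(z)$ for all $\delta\in\Delta$, then $c$ is constant on $zH$.
\end{claim}
\begin{proof}
Subtracting the Haar average, assume that $c$ has zero mean on each orbit. Put
\[
c_\pm=\max(\pm c,0),\qquad (M\phi)(z)=\frac1{|\Delta|}\sum_{\delta\in\Delta}\phi(z\delta),\qquad u_\pm=\sum_{j\ge 0}2^{-j}M^jc_\pm,
\]
and $u=(u_+,u_-)$. Then $u_\pm=c_\pm+\frac12Mu_\pm$. At a point $z$ as in the statement $Mu_\pm(z)=u_\pm(z)$, so $u_\pm(z)=2c_\pm(z)$. One of these two numbers is zero, say $u_+(z)=0$. All terms of the series are non-negative, so $c\le 0$ at all points $z\delta_1\cdots\delta_j$ with $\delta_1,\ldots,\delta_j\in\Delta$. These points are dense in $zH$, since a nonempty closed subsemigroup of a compact group is a group. Having zero mean, $c$ vanishes on $zH$.
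\end{proof}

\subsection{Two primes}

\begin{claim}
\label{claim:two-primes}
Let $p\ne q$ be primes, $l,l'\ge 1$, and $\epsilon>0$. Let $h$ and $h'$ generate free smooth actions of $\Z/p$ and $\Z/q$ on closed manifolds $Z$ and $Z'$, equipped with metrics. There are continuous maps
\[
b:Z\to\mathbb C^2,\qquad b':Z'\to\mathbb C^2,\qquad\theta:Z^l\times (Z')^{l'}\to\R^{5(l+l')+1}
\]
with $b(zh)=e^{2\pi i/p}b(z)$ and $b'(z'h')=e^{2\pi i/q}b'(z')$ that have the following property. Let $A$ and $A'$ be the zero sets of $b$ and $b'$. If $\theta$ is constant on a set $S\subseteq A^l\times(A')^{l'}$, then either all $l$ projections of $S$ to $Z$ have diameter at most $\epsilon$, or all $l'$ projections of $S$ to $Z'$ do.
\end{claim}

\begin{proof}
The proof has three steps:
\begin{itemize}
\item[A)] We build a $2$-dimensional free $\Z/p$-complex that is acyclic over $\Z[1/p]$.
\item[B)] We use it to choose $b$ so that $A$ maps to a localization of the $2$-skeleton of $Z$.
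\item[C)] We show that on $A^l\times(A')^{l'}$, at every point, one of the two localizations can be removed.
\end{itemize}

(A). Start with a circle $x_0$ rotated by $\Z/p$ and attach to it free orbits of loops $x_1,x_2,\ldots$. The first homology of this connected graph is $\Z x_0\oplus\bigoplus_{j\ge1}\Z[\Z/p]x_j$. Let $\nu$ be the sum of the group elements. For each $j\ge 1$ attach a free orbit of $2$-cells $c_j$ along loops representing $\nu x_{j-1}+(p-\nu)x_j$ and its translates. Call the result $T$.

Over $\Z[1/p]$ the element $\pi=\nu/p$ is an idempotent, $(1-\pi)x_0=0$, and
\[
\partial(\pi c_j)=p\,\pi x_{j-1},\qquad\partial((1-\pi)c_j)=p\,(1-\pi)x_j.
\]
So $\partial$ maps the $2$-chains isomorphically onto the $1$-cycles, and $\widetilde H_*(T;\Z[1/p])=0$. As $T$ is free and $2$-dimensional, it has an equivariant map $\kappa$ to the simply connected sphere $S^3\subset\mathbb C^2$, on which $h$ acts by $e^{2\pi i/p}$.

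(B). Lift a fine triangulation of the quotient manifold to a triangulation of $Z$ with simplices of diameter at most $\epsilon/2$. Let $Y$ be its $2$-skeleton. For every simplex $\sigma$ the complex $Y_\sigma=Y\cap\sigma$ is simply connected. We construct a $\Z/p$-complex $L\supseteq Y$ and an equivariant monotone family of simply connected subcomplexes $L_\sigma$ such that
\begin{equation}
\label{equation:local}
L_\sigma\cap Y=Y_\sigma,\qquad\widetilde H_*(L_\sigma;\F_p)=0,\qquad H_*(L_\sigma,Y_\sigma;\Z[1/p])=0.
\end{equation}
For $\dim\sigma\le 2$ put $L_\sigma=\sigma$. For $\dim\sigma\ge3$ let $L_\sigma$ be a localization away from $p$ of $L_{\partial\sigma}=\bigcup_{\tau\subsetneq\sigma}L_\tau$, obtained by attaching new cells. Do this for one simplex in each orbit and translate. To justify the step, note that $L_{\partial\sigma}$ is obtained from $Y_\sigma$ by gluing in the $L_\tau$ along the $L_{\partial\tau}$, for $3\le\dim\tau<\dim\sigma$, in the order of increasing dimension. Each gluing preserves simple connectivity by van Kampen's theorem and preserves the $\Z[1/p]$-homology by excision. So $L_{\partial\sigma}$ is simply connected and \eqref{equation:local} holds.

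The join $T*L_\sigma$ is simply connected. Its reduced homology over a field of characteristic $p$ vanishes because of $L_\sigma$, and over any other field it vanishes because of $T$. So it is contractible, and Lemma~\ref{lemma:carrier}(i) gives an equivariant map $Z\to T*L$ carried by $(T*L_\sigma)$. Define $b$ as its composition with the map
\[
T*L\to\mathbb C^2,\qquad (1-t)x\oplus ty\mapsto(1-t)\kappa(x).
\]
Then $A$ is the preimage of $L$. On the preimage of $(T*L)\setminus T$, which is a neighborhood of $A$, we may project to $L$. Choose a polyhedron $P\supseteq A$ in this neighborhood, made of simplices of a subdivision of $Z$. We obtain a map
\[
s:P\to L,\qquad s(P\cap\sigma)\subseteq L_\sigma\quad\text{for all }\sigma.
\]
Do the same for $Z'$ and $q$, obtaining $b'$, $Y'$, $L'$, and $s':P'\to L'$.

(C). Let $X=P^l\times(P')^{l'}$. A face $\rho$ of $X$ is a product of simplices. For each factor take the smallest simplex of the original triangulation containing it, and call these simplices $\sigma_1,\ldots,\sigma_l$ and $\sigma'_1,\ldots,\sigma'_{l'}$. Put $\mathbf L_\rho=\prod L_{\sigma_j}$ and $\mathbf Y_\rho=\prod Y_{\sigma_j}$, define $\mathbf L'_\rho$ and $\mathbf Y'_\rho$ similarly, and let
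\[
W_\rho=(\mathbf Y_\rho\times\mathbf L'_\rho)\cup(\mathbf L_\rho\times\mathbf Y'_\rho)\subseteq\mathbf L_\rho\times\mathbf L'_\rho.
\]
Both of these spaces are simply connected, the first by van Kampen's theorem. Over any field the K\"unneth formula gives
\[
H_*(\mathbf L_\rho\times\mathbf L'_\rho,W_\rho)=H_*(\mathbf L_\rho,\mathbf Y_\rho)\otimes H_*(\mathbf L'_\rho,\mathbf Y'_\rho).
\]
By \eqref{equation:local} the first factor vanishes unless the characteristic is $p$, and the second vanishes unless it is $q$. Since $p\ne q$, the inclusion of $W_\rho$ is a homotopy equivalence.

The product of $l$ copies of $s$ and $l'$ copies of $s'$ is carried by $(\mathbf L_\rho\times\mathbf L'_\rho)$. By Lemma~\ref{lemma:carrier}(ii) there is a map $(r,r'):X\to L^l\times(L')^{l'}$ carried by $(W_\rho)$. Thus $X$ is covered by the closed sets
\[
X_1=r^{-1}(Y^l),\qquad X_2=(r')^{-1}\big((Y')^{l'}\big).
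\]
At a point of $X_1$, the $j$th coordinate of $r$ lies in $Y_{\sigma_j}\subseteq\sigma_j$, hence within $\epsilon/2$ of the $j$th coordinate of the point. So on a fiber of $r|_{X_1}$ each coordinate in $Z$ varies by at most $\epsilon$. The same holds for $r'|_{X_2}$ and $Z'$.

Embed $Y$ and $Y'$ into $\R^5$. Let $\theta$ consist of Tietze extensions of $r|_{X_1}$ and $r'|_{X_2}$, and of a continuous function with zero set $X_1$. A subset of $X$ on which $\theta$ is constant lies either in $X_1$ or in $X\setminus X_1\subseteq X_2$, and the claim follows.
\end{proof}

\subsection{Construction of the map $\Psi$}
Call a pattern \emph{bad} if it comes from a tiling $g_1Q,\ldots,g_mQ$ with $m$ not a prime power. Fix a bad pattern $\Lambda$. By Claim~\ref{claim:holonomy} there are primes $p\ne q$, nonzero flats $E$ and $E'$, possibly equal, and elements $h\in\overline{G_E}$ and $h'\in\overline{G_{E'}}$ of orders $p$ and $q$.

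Let $Z$ be the Stiefel manifold of linear isometric embeddings $E\to\R^d$, with the operator norm distance. The group $O(E)$ acts on it freely from the right. View $\Lambda$ as the set of edges of a graph on the nonzero flats, let $\mathcal E$ be the vertex set of the component of $E$, and choose a spanning tree of this component. For $F\in\mathcal E$ let $\phi_F:E\to F$ be the composition of the $\gamma_\lambda$ along the tree. To an edge $\lambda$ from $F$ to $F_1$ assign
\[
\delta_\lambda=\phi_{F_1}^{-1}\gamma_\lambda\phi_F\in G_E.
\]
These elements form a generating set $\Delta$ of $G_E$, with $1\in\Delta$ and $|\Delta|\le N^2$, and $\delta_\lambda=1$ on the tree. By \eqref{equation:gluing}, for every tuple with pattern $\Lambda$ and every such edge there are $i,j$ with
\begin{equation}
\label{equation:edge}
g_i\phi_F=g_j\phi_{F_1}\delta_\lambda.
\end{equation}
Define $Z'$, $\mathcal E'$, $\phi'_F$, and $\Delta'$ in the same way for $E'$.

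Choose $\epsilon>0$ so that $N\epsilon<\|\delta-1\|$ for all $\delta\ne1$ in $\Delta$ and $\Delta'$. Claim~\ref{claim:two-primes} with $l=|\mathcal E|$ and $l'=|\mathcal E'|$ gives $b$, $b'$, and $\theta$. Claim~\ref{claim:propagation}, applied to $\overline{G_E}$, $\Delta$, and the four real coordinates of $b$, gives $u:Z\to\R^8$. Similarly we get $u':Z'\to\R^8$. For $g\in O(d)$ let $\Phi_\Lambda(g)$ be the list of the vectors
\begin{gather*}
u(g\phi_F\delta)\quad(F\in\mathcal E,\ \delta\in\Delta),\qquad u'(g\phi'_F\delta)\quad(F\in\mathcal E',\ \delta\in\Delta'),\\
\theta\big((g\phi_F)_{F\in\mathcal E},(g\phi'_F)_{F\in\mathcal E'}\big).
\end{gather*}
It has at most $16N^3+10N+1\le27N^3$ coordinates.

\begin{claim}
\label{claim:pattern}
No tuple with pattern $\Lambda$ satisfies $\Phi_\Lambda(g_1)=\dots=\Phi_\Lambda(g_m)$.
\end{claim}
\begin{proof}
Otherwise $U(F,\delta)=u(g_i\phi_F\delta)$ does not depend on $i$. Equation \eqref{equation:edge} for the edges of the tree shows that it does not depend on $F$. For an arbitrary edge it gives $U(F,1)=U(F_1,\delta_\lambda)$, so $U$ does not depend on $\delta$ either. By Claim~\ref{claim:propagation}, $b$ is constant on the $\overline{G_E}$-orbit of every $g_i\phi_F$. Since $b(zh)=e^{2\pi i/p}b(z)$, we get $b(g_i\phi_F)=0$ for all $i$ and $F\in\mathcal E$. Likewise $b'(g_i\phi'_F)=0$ for all $i$ and $F\in\mathcal E'$.

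Now Claim~\ref{claim:two-primes} applies. By symmetry assume that each set $S_F=\{g_1\phi_F,\ldots,g_m\phi_F\}$, $F\in\mathcal E$, has diameter at most $\epsilon$. By \eqref{equation:edge}, the sets corresponding to neighbors in the tree intersect, so their union has diameter at most $N\epsilon$. But $G_E$ is nontrivial, so some $\delta_\lambda\ne1$. Then \eqref{equation:edge} gives two points $z$ and $z\delta_\lambda$ of this union at distance $\|\delta_\lambda-1\|>N\epsilon$, a contradiction.
\end{proof}

Combine the $\Phi_\Lambda$ over all bad patterns into $\Phi:O(d)\to\R^{k_1}$, where $k_1=27N^32^{N^2}$. By Claim~\ref{claim:pattern}, if the $g_iQ$ tile $\R^d$ and all $\Phi(g_i)$ are equal, then $m$ is a prime power.

It remains to make the map depend only on $gQ$. The value $\Phi(g)$ depends only on the restriction of $g$ to the span of the normals of $\mathcal A$. The stabilizer of $Q$ permutes the unit normals, so it acts on this span through a finite group $\Gamma$ of order at most $2^nn!\le N$. The multiset $\{\Phi(g\gamma)\}_{\gamma\in\Gamma}$ therefore depends only on $gQ$. It lies in a symmetric power of $\R^{k_1}$, a polyhedron of dimension at most $Nk_1$, which embeds into $\R^{2Nk_1+1}\subseteq\R^{k_0}$. Let $\Psi(g)$ be the image of this multiset. If all $\Psi(g_i)$ are equal, then we can change the $g_i$, keeping the cones $g_iQ$, so that all $\Phi(g_i)$ become equal. Lemma~\ref{lemma:cones} is proved.

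\section{Proof of Theorem \ref{theorem:measurable}}
\label{section:measurable}

\subsection{A Borsuk--Ulam type theorem for pro-$p$ groups}
Let $p$ be a prime, let $1=G_0\leftarrow G_1\leftarrow G_2\leftarrow\cdots$ be surjections of finite $p$-groups, and let $G$ be their inverse limit. Write $G_j^{*n}$ for the join of $n$ copies of $G_j$. The group $G$ acts on it by right multiplication.

\begin{lemma}
\label{lemma:pro-p}
For every $k$ there are positive integers $n_1,n_2,\ldots$ such that every continuous map from the compact space $\Omega=\prod_{j\ge1}G_j^{*n_j}$ to $\R^k$ is constant on some $G$-orbit.
\end{lemma}

As in Gromov's lemma on iterated bisections \cite{gro}, the point is that the size of each factor does not depend on the number of factors after it.

We use the Bousfield--Kan $p$-completion \cite{bk}, working with simplicial sets. It assigns to a space $X$, functorially, a tower of fibrations of Kan complexes $\cdots\to R_2X\to R_1X$ with limit $\widehat X$, and a map from the singular complex of $X$ to $\widehat X$. If $X$ is a finite connected complex, then each $R_nX$ is connected and has finite homotopy groups. The completion of the empty space is empty. For a finite group $H$ acting on $Y$, let $Y^{hH}$ be the space of equivariant maps to $Y$ from a contractible free $H$-complex.

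\begin{theorem}[Generalized Sullivan conjecture \cite{car,dmn,lan}]
\label{theorem:sullivan}
If $H$ is a finite $p$-group and $X$ is a finite $H$-CW complex, then the natural map $\widehat{X^H}\to(\widehat X)^{hH}$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lemma:pro-p}]
We may assume that $k\ge2$. Let $S_j$ be the unit sphere in the representation of $G_j$ on the functions $G_j\to\R^k$ with zero sum. We choose the $n_j$ successively so that the free $G_j$-complex $\Omega_j=\prod_{i=1}^jG_i^{*n_i}$ has no equivariant map to $\widehat S_j$. For $j=0$ this holds because $\Omega_0$ is a point and $S_0$ is empty.

Suppose that $\Omega_{j-1}$ is chosen but no $n_j$ works. Then for every $n$ the space $M_n$ of equivariant maps $\Omega_{j-1}\times G_j^{*n}\to R_nS_j$ is nonempty. It has finitely many components, since the source is a finite free complex and the target has finite homotopy groups. The $M_n$ form a tower of fibrations. By K\H{o}nig's lemma there is a compatible sequence of components, and hence a point in the limit of the tower. This point is an equivariant map
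\[
\Omega_{j-1}\times G_j^{*\infty}\to\widehat S_j.
\]
The kernel $H$ of $G_j\to G_{j-1}$ acts trivially on $\Omega_{j-1}$, and $G_j^{*\infty}$ is free and contractible. So we obtain a $G_{j-1}$-equivariant map $\Omega_{j-1}\to(\widehat S_j)^{hH}$. Now $S_j^H=S_{j-1}$, and by Theorem~\ref{theorem:sullivan} the $G_{j-1}$-equivariant map $\widehat S_{j-1}\to(\widehat S_j)^{hH}$ is a weak equivalence. Since $\Omega_{j-1}$ is free, it has an equivariant map to $\widehat S_{j-1}$, a contradiction.

In particular, there is no equivariant map $\Omega_j\to S_j$. So every continuous $F_j:\Omega_j\to\R^k$ is constant on an orbit, since otherwise we could send $\omega$ to the function $g\mapsto F_j(\omega g)$, subtract its mean, and normalize. Any continuous $F:\Omega\to\R^k$ is a uniform limit of maps $F_j$ depending only on the first $j$ coordinates. Take $\omega_j\in\Omega$ with $F_j$ constant on $\omega_jG$. Then $F$ is constant on the orbit of any limit point of the $\omega_j$.
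\end{proof}

\subsection{A tiling by bars}
Choose a prime $p$ dividing $m$ and write $m=rs$, where $r\ge2$ is a power of $p$ and $p\nmid s$. Choose a power $q>1$ of $p$ with $q\equiv1\pmod s$; it can be taken arbitrarily large. Let $\Z_p$ be the $p$-adic integers, and index the standard basis vectors $e_i$ of $\Z_p^r$ by $i\in\Z/r$.

A \emph{bar} is a pair $(y,i)\in\Z_p^r\times\Z/r$. It \emph{covers} the points $y,y+e_i,\ldots,y+(s-1)e_i$, so every point is covered by exactly $m$ bars. Measurable tilings by boxes with coprime sides are known in ergodic theory \cite{sah}, and we need an explicit one.

For $0\ne y\in\Z_p$ let $v(y)$ be the largest $j$ such that $q^j$ divides $y$. For $j\ge 1$ let $I_j\subset\Z_p$ consist of the numbers congruent modulo $q^j$ to one of $1,1+s,\ldots,q^j-s$, and let $I_0=\emptyset$. Define an open set of bars by
\[
\mathcal T=\{(y,0):y_1\ne0,\ y_0\in I_{v(y_1)+1}\}\cup\{(y,1):y_0\ne0,\ y_1\in I_{v(y_0)}\}.
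\]

\begin{claim}
\label{claim:bars}
Every point $y\in\Z_p^r$ with $y_0\ne 0$ and $y_1\ne0$ is covered by exactly one bar from $\mathcal T$.
\end{claim}
\begin{proof}
Since $s$ divides $q^j-1$, the sets $I_j,I_j+1,\ldots,I_j+s-1$ partition $\Z_p\setminus q^j\Z_p$. So the bars of $\mathcal T$ of direction $0$ cover $y$ once if $v(y_0)\le v(y_1)$, and miss it otherwise. The bars of direction $1$ cover $y$ once if $v(y_1)<v(y_0)$, and miss it otherwise.
\end{proof}

Let $\rho$ be the cyclic shift $e_i\mapsto e_{i+1}$, and let $G=\Z_p^r\rtimes\Z/r$ be the group of the maps $y\mapsto\rho^a(y+w)$. It acts transitively on the bars and respects covering. It is the inverse limit of the finite $p$-groups $G_j=(\Z/q^j)^r\rtimes\Z/r$, $j\ge1$. Take $\Omega$ from Lemma~\ref{lemma:pro-p} for these groups, with $k+2$ in place of $k$.

\subsection{The fair partition}
Normalize $\vol K=1$. Let $G'$ be the kernel of $G\to G_1$, and fix a measure preserving map $(t,u):K\to[0,1]\times G'$, where compact groups carry their Haar probability measures. Spaces of measurable maps to a finite set carry the topology of convergence in measure.

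A point $t_1g_1\oplus\dots\oplus t_ng_n$ of $G_j^{*n}$ defines a step function $[0,1]\to G_j$, equal to $g_i$ on the $i$th of consecutive intervals of lengths $t_1,\ldots,t_n$. Thus $\omega\in\Omega$ gives step functions $\eta_j:[0,1]\to G_j$, which depend on $\omega$ continuously and equivariantly. We also need measurable maps $\xi_\omega:K\to G_1$ depending on $\omega$ continuously and equivariantly. Any choice will do, for example $\xi_\omega=\eta_1\circ t$.

Fix set-theoretic sections $\sigma_j:G_{j-1}\to G_j$. For $g_1\in G_1$ and $t\in[0,1]$ define $\lambda_\omega(g_1,t)=(g_1,g_2,\ldots)\in G$ by
\[
g_j=\sigma_j\big(g_{j-1}\,\overline{\eta_j(t)}^{\,-1}\big)\,\eta_j(t),\qquad j\ge2,
\]
where the overline denotes the image in $G_{j-1}$. Put
\[
\zeta_\omega:K\to G,\qquad\zeta_\omega(x)=u(x)\,\lambda_\omega(\xi_\omega(x),t(x)).
\]
Then $\zeta_\omega$ lifts $\xi_\omega$, and $\zeta_{\omega g}(x)=\zeta_\omega(x)g$. For fixed $g_1$ the map $u\lambda_\omega(g_1,t)$ is uniformly distributed on the coset of $G'$ over $g_1$. Summing over $g_1$ we get, for measurable $U\subseteq G$,
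\begin{equation}
\label{equation:density}
\vol\zeta_\omega^{-1}(U)\le|G_1|\cdot\mathrm{Haar}(U).
\end{equation}

For a bar $\beta$ let
\[
A_\beta(\omega)=\{x\in K:\zeta_\omega(x)\beta\in\mathcal T\}.
\]
This element of $\mathcal M(K)$ depends continuously on $\omega$. Indeed, $\zeta_\omega^{-1}(U)$ is continuous in $\omega$ when $U$ is the preimage of a subset of some $G_j$. Every measurable $U$ is approximated by such sets, and by \eqref{equation:density} the approximation of $\zeta_\omega^{-1}(U)$ is uniform in $\omega$. We also have $A_\beta(\omega g)=A_{g\beta}(\omega)$.

Fix a bar $\beta_0$. By Lemma~\ref{lemma:pro-p} the map
\[
\omega\mapsto\big(f(A_{\beta_0}(\omega)),\ \vol A_{\beta_0}(\omega),\ \vol\xi_\omega^{-1}(1)\big)\in\R^{k+2}
\]
is constant on the orbit of some $\omega$. For this $\omega$ all the sets $A_\beta(\omega)$ have the same volume and the same value of $f$, and $\xi_\omega$ is uniformly distributed on $G_1$.

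Consider the $m$ bars that cover $0$. The element $\zeta_\omega(x)$ maps them onto the $m$ bars that cover the point $\zeta_\omega(x)0$. By \eqref{equation:density} this point has no zero coordinates for almost all $x$, and then by Claim~\ref{claim:bars} exactly one of the images lies in $\mathcal T$. So the corresponding $m$ sets $A_\beta(\omega)$ partition $K$. This proves the first assertion of Theorem~\ref{theorem:measurable}.

\subsection{Making the parts almost convex}
Take $q\ge2/\epsilon$. We make a better choice of $\xi_\omega$. Write the element $y\mapsto\rho^a(y+w)$ of $G_1$ as a pair $(a,w)\in\Z/r\times(\Z/q)^r$. Right multiplication by a translation adds a vector to $w$, and right multiplication by $\rho$ gives $(a+1,\rho^{-1}w)$.

Let $\Sigma$ be the unit sphere in the space of complex linear functionals on $\mathbb C^{\lfloor d/2\rfloor}$, viewed as functions on $\R^d$ by projection. A point $(z,z_0,\ldots,z_{r-1})\in\Sigma^{r+1}$ defines a map $K\to G_1$ by
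\[
a(x)=\Big\lfloor\frac{r\arg z(x)}{2\pi}\Big\rfloor,\qquad w_i(x)=s\Big\lfloor\frac{q\arg z_i(x)}{2\pi}\Big\rfloor.
\]
This assignment is continuous. It is equivariant if the translation by $se_i$ rotates $z_i$ by $2\pi/q$, while $\rho$ rotates $z$ by $2\pi/r$ and replaces each $z_i$ by $z_{i+1}$. The number $n_1$ depends only on $m$, $k$, and $q$, and the connectivity of $\Sigma^{r+1}$ grows with $d$. So for $d\ge d_0(m,k,\epsilon)$ there is an equivariant map $G_1^{*n_1}\to\Sigma^{r+1}$, and we use it to define $\xi_\omega$.

Take the $\omega$ found above. Since $\xi_\omega$ is uniformly distributed, outside a set of volume at most $2/q\le\epsilon$ neither coordinate $0$ nor coordinate $1$ of the point $\zeta_\omega(x)0$ is divisible by $q$. For such $x$ and a bar $\beta=(-ce_i,i)$, $0\le c<s$, the definition of $\mathcal T$ shows that $x\in A_\beta(\omega)$ exactly when
\[
a(x)=-i\qquad\text{and}\qquad w_i(x)\in\{c+1,c+1+s,\ldots,c+q-s\}.
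\]
The first condition defines a wedge of angle $2\pi/r\le\pi$. For $s=1$ the second condition follows from the first for the $x$ under consideration. For $s\ge2$ it defines a union of $(q-1)/s$ consecutive wedges of angle $2\pi/q$, which is a wedge of angle less than $\pi$. So every part coincides with a convex subset of $K$ outside a set of volume at most $\epsilon$. Theorem~\ref{theorem:measurable} is proved.

\begin{remark}
\label{remark:slabs}
The map $(t,u)$ can be chosen to depend only on the first coordinate $x_1$ and to be continuous almost everywhere: distribute the base $p$ digits of $\vol\{y\in K:y_1\le x_1\}$ between $t$ and $u$. With $\xi_\omega=\eta_1\circ t$, the map $\zeta_\omega$ then has the same two properties. Since $\mathcal T$ is open, every part is, up to a null set, a countable union of parallel slabs of $K$.
\end{remark}

\section{Appendix: Functions invariant under isometries}
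\label{section:invariant}

The functions of geometric interest, such as the perimeter, do not depend on the position of a body. This assumption does not save the conjecture.

\begin{theorem}
Let $d\ge2$, and let a convex body $K\subset\R^d$ have real analytic boundary and no nontrivial symmetries. Then Theorem~\ref{theorem:main} holds for $K$ with $k+1$ continuous functions invariant under all isometries of $\R^d$.
\end{theorem}
\begin{proof}
Let $\mathcal Q$ be the set of convex bodies cut from $K$ by $m-1$ half-spaces. Let $\mathcal Z\subset\mathcal Q$ consist of those that contain at least $1/m$ of the area of $\partial K$. Every hyperplane meets $\partial K$ in zero area. So the area in question depends continuously on the half-spaces, and when it is positive the intersection has nonempty interior. It follows that $\mathcal Z$ is compact. Every partition of $K$ into $m$ convex parts has all its parts in $\mathcal Q$ and at least one in $\mathcal Z$.

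Suppose that $C\in\mathcal Z$ and $gC\in\mathcal Q$ for an isometry $g$. The boundary of $gC$ lies in the union of $\partial K$ and finitely many hyperplanes, so $g(\partial K)\cap\partial K$ has positive area. By analyticity $gK=K$, and $g$ is the identity.

Hence $\mathcal Z$ embeds as a compact set into the metric space of congruence classes of convex bodies. Restrict the $k$ functions of Theorem~\ref{theorem:main} to $\mathcal Z$, extend them to this space by Tietze's theorem, and add the distance to $\mathcal Z$ as one more function. If a partition equalizes the last function, then all its parts are congruent to members of $\mathcal Z$, and therefore belong to $\mathcal Z$. So a partition equalizing all the new functions would equalize the original ones, which is impossible.
\end{proof}

\end{document}
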